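\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,xspace,enumerate,algorithm,hyperref}
\newcommand*{\LAD}{\textsc{Ladder}\xspace}
\newcommand*{\REP}{\textsc{Replay}\xspace}
\newcommand*{\OPT}{\textsc{Opt}\xspace}
\newcommand*{\REF}{\textsc{Ref}\xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Online Scheduling to Minimize Total Weighted Flow Time on a Machine with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a single machine that processes $n$ weighted jobs of $k$ types as they arrive and that needs a setup for every change of type.
We ask how much extra speed an online algorithm needs to be competitive for total weighted flow time, up to an unavoidable additive term of one (largest) setup time per job.
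Speed $1+\varepsilon$ is known to suffice in the two extreme cases in which either the setups or the jobs take no time.

For sequence-independent setups we give a deterministic non-clairvoyant algorithm that is $6$-speed $O(1)$-competitive.
In contrast to both extreme cases, speed $1+\varepsilon$ is not enough: below speed $14/13$ every algorithm has competitiveness $\Omega(n^{1/3})$.
For sequence-dependent setups we show that the best competitiveness at speed $\sigma$ is $k^{\Theta(1/\sigma)}$, for all $\sigma$ between a constant and $\Theta(\log k/\log\log k)$.
For a constant competitiveness, speed $O(\log k)$ is sufficient and speed $\Omega(\log k/\log\log k)$ is necessary.
The lower bounds hold for randomized clairvoyant algorithms and unit weights.
\end{abstract}

\section{Introduction}
Consider a machine that receives jobs of different types over time and that has to be set up for a type before it can work on it.
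No work is done during a setup, so a scheduler would like to collect many jobs of one type and run them together.
Each job, however, would like to leave the system early.
The standard measure for this is the total weighted flow time, the weighted sum of the times between release and completion.
The conflict arises when a production line is retooled, when a server loads another data set or model, and when a repairman travels between sites.
In the first two examples the setup time often depends only on the new type.
In the third it depends on the previous type as well.

Two extreme cases are well understood.
Without setups we have preemptive scheduling on one machine.
With equal setup times and jobs of negligible size we essentially have broadcast scheduling, where one transmission serves all waiting requests for a page.
Both cases admit \emph{scalable} algorithms, which have constant competitiveness on a machine of speed $1+\varepsilon$ for every fixed $\varepsilon>0$ \cite{BD,BLMP,IM,BKN}.
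When both setups and jobs take time, online guarantees exist for the maximum flow time \cite{DS,MMMR} and for the total completion time \cite{XG}.
For total flow time, to our knowledge, it was open whether any constant speed yields a constant competitiveness, even for clairvoyant algorithms, unit weights and equal setup times.

We answer this question for both classical kinds of setups.
Section~\ref{sec:model} defines the model and Section~\ref{sec:related} discusses earlier work.
In Section~\ref{sec:indep} the answer is positive for sequence-independent setups: a non-clairvoyant algorithm is $6$-speed $O(1)$-competitive (Theorem~\ref{th:ladder}).
We also prove that no scalable algorithm exists (Theorem~\ref{th:noscale}).
In Section~\ref{sec:dep} the answer is negative for sequence-dependent setups, and we determine the tradeoff between speed $\sigma$ and competitiveness to be $k^{\Theta(1/\sigma)}$ (Theorems~\ref{th:replay} and~\ref{th:lower}).

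\section{Model \& Notions}
\label{sec:model}
There are $n$ jobs and $k$ types.
Job $j$ has a release time $r_j\ge0$, a size $p_j>0$, a weight $w_j>0$ and a type $\tau_j$.
It can be processed only after $r_j$ and only while the machine is configured for $\tau_j$.
Jobs may be preempted and resumed, and in particular jobs of one type may share the machine.
Changing the configuration from $\tau$ to $\tau'\ne\tau$ takes a setup of length $s(\tau,\tau')\ge0$, which cannot be interrupted.
A setup may be done before any job of its type is released.
Initially the machine is configured for a dummy type without jobs.
Setups are \emph{sequence-independent} if $s(\tau,\tau')=s_{\tau'}>0$ depends only on $\tau'$; the general case is called \emph{sequence-dependent}.
We write $s>0$ for the largest setup time.
If job $j$ completes at time $c_j$, the objective is $F:=\sum_j w_j(c_j-r_j)$.

\paragraph*{Online Algorithms}
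An online algorithm knows the setup times and learns the weight and the type of a job at its release.
A \emph{clairvoyant} algorithm also learns the size then, while a \emph{non-clairvoyant} one learns it only at completion \cite{MPT}.
On a machine of \emph{speed} $\sigma\ge1$, setups and processing take a $1/\sigma$ fraction of their nominal time \cite{KP}.
Randomized algorithms face an oblivious adversary.

\paragraph*{Quality Measure}
Let $F^*$ be the objective value of an optimal offline schedule \OPT at speed $1$.
No speed allows a bounded ratio against $F^*$ alone.
Indeed, take two types with setup time $s$ and release, at time $s$, one tiny job of a random type.
\OPT is already set up for it, whereas an online algorithm needs expected time at least $s/(2\sigma)$.
We therefore grant one setup time per job and compare against
\[
F^+:=F^*+s\sum_j w_j .
\]
An algorithm is \emph{$\sigma$-speed $c$-competitive} if at speed $\sigma$ it guarantees $\mathbb E[F]\le c\cdot F^+$ on every instance.
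The additive term is $O(F^*)$ if all sizes are $\Omega(s)$.
It is also at most $F^*$ if all setups have length $s$ and, as in broadcast scheduling, a job can only use a setup that starts after its release.
Our lower bounds hold against $F^+$ and hence also against $F^*$.

\section{Related Work}
\label{sec:related}
The closest online results concern the maximum flow time with sequence-independent setups.
Divakaran and Saks \cite{DS} give a clairvoyant $O(1)$-competitive algorithm.
M\"acker et al.\ \cite{MMMR} study non-clairvoyant greedy-like algorithms and their smoothed competitiveness.
Their algorithm keeps a geometrically growing parameter, driven by the observed congestion, that determines how long a type may be passed over.
The levels in Section~\ref{sec:indep} play this role too, but for a sum objective they must also be able to fall.
Xu and Gautam \cite{XG} analyze online rules with setups for total completion time.
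Offline, Khandekar et al.\ \cite{KHRW} give an $O(1)$-speed $O(1)$-approximation for min-sum objectives when every job has its own setup.
Lu, Ren and Liu \cite{LRL} consider total flow time in a batching model where starting a batch costs a fee instead of time.
See \cite{All} for a survey of scheduling with setups.

Without setups, weighted flow time has scalable clairvoyant \cite{BLMP} and non-clairvoyant \cite{BD} algorithms.
For broadcast scheduling, the first scalable algorithm is due to Im and Moseley \cite{IM}, and Bansal, Krishnaswamy and Nagarajan \cite{BKN} improved and extended it.
The latter build on the idea of Edmonds and Pruhs \cite{EP} to favor recently released jobs, which we use as well.
We also borrow the counters of Dooly, Goldman and Scott \cite{DGS}, which trigger a service once the accumulated waiting equals its cost.

With symmetric setup times and negligible sizes, the sequence-dependent problem is the online traveling repairman problem with flow time objective.
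Flow time objectives in online routing are known to resist plain competitive analysis, which led to restricted inputs \cite{HKR} and restricted adversaries \cite{Kru}.
Simroth and Souza \cite{SS} obtain ratio $1+o(1)$ for total flow time if the server is fast compared with the diameter of the graph.
Guo et al.\ \cite{GLLZ} obtain a scalable algorithm for the maximum flow time by serving the requests of one time window during the next.
In Section~\ref{sec:dep} we do this at many scales at once, reserving a share of the machine for each scale in the manner of Phillips et al.\ \cite{PSTW}.
Accumulating a backlog by repeating a choice that is revealed late, as in Theorem~\ref{th:noscale}, is also used in \cite{GLLZ}.
Nesting hidden choices recursively, as in Theorem~\ref{th:lower}, is the method behind the lower bounds for set cover with delay by Azar et al.\ \cite{ACKT} and Touitou \cite{Tou}.
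There a service is instantaneous and costs money; here it uses up time, and the sets that can be served together are dictated by pairwise setup times.

\section{A Non-Clairvoyant Algorithm for Sequence-Independent Setups}
\label{sec:indep}
A setup delays all pending jobs, so the pending weight is a natural price for machine time.
Our algorithm \LAD rounds this price to a power of a constant $R$ and serves a type once its jobs have paid for a setup by waiting.
The difficulty is that the price may rise after \OPT has finished a job cheaply.
\LAD therefore keeps separate counters for each price, and those for a high price only see jobs that arrived while the price was high.

We allow different speeds $\sigma_s$ for setups and $\sigma_p$ for processing.
Fix $R\in(1,2]$ and put
\[
\Lambda:=\frac{R^2}{R-1},\qquad \mu:=\frac{R-1}{R},\qquad \gamma:=\frac1{\sigma_s}+\frac{\mu}{\sigma_p},\qquad
\delta:=1-\gamma\Lambda=1-\frac{\Lambda}{\sigma_s}-\frac{R}{\sigma_p}.
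\]
We assume $\delta>0$, which implies $\gamma<1$, and set $\kappa:=\delta(R-1)/(4\Lambda)$.

A \emph{service} of a set of jobs of type $\tau$ lasts exactly $\gamma s_\tau$ time units.
It performs a setup for $\tau$ and then processes the unfinished jobs of the set at rates proportional to their weights, until a volume of $\mu s_\tau$ is done or all of them are finished.
Unused time is spent idling.
No sizes are needed for this.

Job $j$ becomes \emph{visible} at time $v_j$, which is $r_j$ unless $r_j$ lies in the interior of a service, in which case it is the end of that service.
Thus $r_j\le v_j\le r_j+s$.
The job stays visible until the end of the service that completes it.
Let $W(t)$ be the visible weight at time $t$.
It is a right-continuous step function and is constant during each service.

\emph{Level} $i\in\mathbb Z$ is \emph{open} at time $t$ if $W(t)>R^i$, and a \emph{period} of level $i$ is a maximal interval in which it is open.
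An open level \emph{owns} the visible jobs that became visible during its current period.
A job may have many owners.
Level $i$ is \emph{active} if $R^{i+1}<W(t)\le R^{i+2}$.
The algorithm is given in Algorithm~\ref{alg:ladder}.

\begin{algorithm}[ht]
Each level has one counter per type, set to $0$ whenever a period of the level begins.\\
If $W(t)>0$ and no service is running, let $i$ be the active level.
\begin{enumerate}[(1)]
\item If, for some type $\tau$, the counter of level $i$ equals $s_\tau$, reset it to $0$ and start a service of the jobs of type $\tau$ that level $i$ owns.
\item Otherwise idle, and raise each counter of level $i$ at rate $w/(\kappa R^i)$, where $w$ is the weight of the jobs of its type that level $i$ owns.
\end{enumerate}
\caption{Description of \LAD}
\label{alg:ladder}
\end{algorithm}

\subsection{Basic Properties of \LAD}
We call the time spent in Step (2) with active level $i$ the \emph{charging time} of level $i$, and we call the increase of counters \emph{credit}.
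Throughout, we fix a horizon $H$ and cut all periods at $H$.
Let $A_i$ be the time in $[0,H]$ during which level $i$ is active, and let $C_i$ be the credit it raises in $[0,H]$.

\begin{proposition}
\label{prop:active}
For every level $i$ we have $A_i\le\left(\gamma+\frac{\kappa}{R-1}\right)C_i$.
\end{proposition}
\begin{proof}
The active level does not change during a service.
A service of length $\gamma s_\tau$ consumes credit $s_\tau$, so the services of level $i$ take time at most $\gamma C_i$.

A visible job that the active level $i$ does not own was already visible just before the current period, when the visible weight was at most $R^i$.
Hence level $i$ owns weight more than $R^{i+1}-R^i$.
During its charging time it thus raises credit at a total rate of at least $(R-1)/\kappa$, and the charging time is at most $\kappa C_i/(R-1)$.
\end{proof}

Let the \emph{price} $\beta(t)$ be $R^i$ if level $i$ is active at time $t$, and $0$ if $W(t)=0$.

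\begin{proposition}
\label{prop:price}
At any time $t$ we have $W(t)\le R^2\beta(t)$.
Each open level $i$ satisfies $R^i\le R\beta(t)$, and the sum of $R^i$ over all open levels is $\Lambda\beta(t)$.
\end{proposition}
\begin{proof}
If level $h$ is active, the open levels are exactly those with $i\le h+1$, and $\sum_{i\le h+1}R^i=\Lambda R^h$.
If $W(t)=0$, no level is open.
\end{proof}

\subsection{Competitiveness}
By these propositions it suffices to bound the credit, weighted by its price.
We charge it to the setups, the processing and the waiting of an offline schedule.
\OPT itself is inconvenient for this purpose, since it may use a setup that was done long before a job arrives.
We first remove this possibility.

\begin{lemma}
\label{le:ref}
For $\eta\in(0,1]$ there is a schedule \REF at speed $1+\eta$ with objective value $F_{\mathrm{ref}}\le 3F^+/\eta$ and the following property.
Whenever \REF processes a job $j$, its most recent setup was a full setup for $\tau_j$ that started at or after $r_j+s$.
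\end{lemma}
\begin{proof}
Divide time into frames of length $s/\eta\ge s$.
In frame $h+2$, \REF repeats the processing that \OPT does in frame $h$, in the same order, with a setup at the beginning and at each change of type.
Except for the first one, \OPT performs these setups within frame $h$ as well.
The work is thus at most $s/\eta+s$ and fits into the frame at speed $1+\eta$.
The jobs concerned were released before frame $h+1$ began, which gives the property.
Each job is delayed by at most $3s/\eta$.
\end{proof}

Fix a level $i$, one of its periods and a type $\tau$.
The starting times of the services of type $\tau$ by level $i$ divide the period into \emph{rounds}.
Each round except the first begins with such a service, its \emph{opening service}.
For a round $J=[t_1,t_2)$ we define the following quantities.
\begin{itemize}
\item $C(J)\le s_\tau$ is the credit that level $i$ raises for $\tau$ during $J$.
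\item $S(J)$ is $s_\tau$ if \REF performs a full setup for $\tau$ within $J$, and $0$ otherwise.
\item $Y(J)$ is the volume that the opening service gives to jobs which \REF completes by $t_2$. It is $0$ for the first round.
\item $D(J)$ is $1/(\kappa R^i)$ times the integral, over the charging time of level $i$ in $J$, of the weight of the released jobs of type $\tau$ that are unfinished in \REF.
\end{itemize}
The next lemma is the core of the analysis.
Credit raised by newly arrived jobs forces \REF to do a setup or to let them wait.
Credit raised by older jobs means that the opening service was used to capacity.
As it shared its volume according to the weights, \REF has either processed this volume too or is holding a comparable weight.

\begin{lemma}
\label{le:round}
Every round $J$ satisfies $C(J)\le S(J)+Y(J)/\mu+D(J)$.
\end{lemma}
\begin{proof}
We may assume $S(J)=0$.
Call the jobs taking part in the opening service \emph{old}, and call the other jobs of type $\tau$ that level $i$ owns at some time in $J$ \emph{new}.
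Let $C_{\mathrm{old}},C_{\mathrm{new}}$ and $D_{\mathrm{old}},D_{\mathrm{new}}$ be their contributions to $C(J)$ and $D(J)$.

A new job $j$ has $r_j+s\ge v_j\ge t_1$.
If \REF processed it before $t_2$, Lemma~\ref{le:ref} would give a full setup within $J$.
So new jobs are unfinished in \REF whenever they raise credit in $J$, and $C_{\mathrm{new}}\le D_{\mathrm{new}}$.

Now suppose $C_{\mathrm{old}}>0$.
Then some old job survives the opening service, which therefore processes a volume of exactly $\mu s_\tau$.
There is an $x>0$ such that each old job $j$ receives at most $xw_j$ and each survivor receives exactly $xw_j$.
Hence the survivors have weight at most $\mu s_\tau/x$.
With $\ell$ denoting the charging time of level $i$ in $J$ divided by $\kappa R^i$, we obtain
\[
C_{\mathrm{old}}\le \mu s_\tau\ell/x .
\]
The old jobs that \REF has not completed by $t_2$ receive volume $\mu s_\tau-Y(J)$, so their weight is at least $(\mu s_\tau-Y(J))/x$.
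They are released and unfinished in \REF throughout $J$.
Using $C_{\mathrm{old}}\le s_\tau$ in the last step,
\[
D_{\mathrm{old}}\ge\frac{(\mu s_\tau-Y(J))\,\ell}{x}\ge\Bigl(1-\frac{Y(J)}{\mu s_\tau}\Bigr)C_{\mathrm{old}}\ge C_{\mathrm{old}}-\frac{Y(J)}{\mu}.
\]
Adding the bounds for old and new jobs proves the lemma.
\end{proof}

We next sum over all rounds.
A level charges only work that \REF does while this level is open, and at such times the price of \LAD is high as well.
Let $\Phi:=\int_0^H\beta(t)\,dt=\sum_iR^iA_i$, which is finite.

\begin{lemma}
\label{le:sum}
We have $\sum_iR^iC_i\le(1+\eta)\Lambda\Phi+F_{\mathrm{ref}}/\kappa$.
\end{lemma}
\begin{proof}
Let $i(J)$ be the level of round $J$.
Let $\Phi_s$ and $\Phi_p$ be the integrals of $\beta$ over the times in $[0,H]$ at which \REF does setups and processes jobs, respectively.
Then $\Phi_s+\Phi_p\le\Phi$.

A setup of \REF for $\tau$ lasts $s_\tau/(1+\eta)$.
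It is counted by at most one round per level, and only by levels that are open during the whole setup.
Proposition~\ref{prop:price} gives $\sum_JR^{i(J)}S(J)\le(1+\eta)\Lambda\Phi_s$.

Suppose that $Y(J)$ counts volume given to job $j$.
The period containing $J$ contains $v_j$, and \REF processes $j$ entirely between $v_j$ and the end of $J$.
Thus $R^{i(J)}\le R\beta(t)$ whenever \REF processes $j$.
Over all services of all levels, $j$ receives a volume of at most $p_j$, and \REF spends time $p_j/(1+\eta)$ on it.
As $R/\mu=\Lambda$, we get $\sum_JR^{i(J)}Y(J)/\mu\le(1+\eta)\Lambda\Phi_p$.

Finally, the charging times of different levels are disjoint, so $\sum_JR^{i(J)}D(J)\le F_{\mathrm{ref}}/\kappa$.
The claim follows from Lemma~\ref{le:round}.
\end{proof}

\begin{theorem}
\label{th:ladder}
If $\delta>0$, then \LAD is $O(\delta^{-3}(R-1)^{-1})$-competitive.
In particular, it is $6$-speed $O(1)$-competitive.
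For $\varepsilon\in(0,1]$ it is also $O(\varepsilon^{-4})$-competitive with speed $1+\varepsilon$ for processing and $36/\varepsilon^2$ for setups.
\end{theorem}
\begin{proof}
Choose $\eta=\delta/4$.
By the choice of $\kappa$ we have $\gamma+\kappa/(R-1)=(1-3\delta/4)/\Lambda$.
Proposition~\ref{prop:active} and Lemma~\ref{le:sum} give
\[
\Phi\le\Bigl(1-\frac{3\delta}4\Bigr)\Bigl(1+\frac\delta4\Bigr)\Phi+\frac{F_{\mathrm{ref}}}{\Lambda\kappa}
\le\Bigl(1-\frac\delta2\Bigr)\Phi+\frac{4F_{\mathrm{ref}}}{\delta(R-1)} .
\]
With Lemma~\ref{le:ref} this yields $\Phi\le96F^+/(\delta^3(R-1))$.
By Proposition~\ref{prop:price}, $\int_0^HW(t)\,dt\le4\Phi$.
The bound does not depend on $H$, so all jobs are completed.
The first claim follows from $F\le\int_0^\infty W(t)\,dt+s\sum_jw_j$.

For $\sigma_s=\sigma_p=6$, take $R=5/3$; then $\Lambda=25/6$ and $\delta=1/36$.
For the last claim, take $R=1+\varepsilon/2$.
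Then $R/\sigma_p\le1-\varepsilon/4$ and $\Lambda/\sigma_s\le\varepsilon/8$, so $\delta\ge\varepsilon/8$.
\end{proof}

We close this section by showing that the two speeds cannot both be close to $1$.
Under heavy load, an algorithm has to leave some long jobs behind when it serves the urgent jobs of their types.
This wastes no setup if the type has to be visited again anyway, but only \OPT knows for which types this is the case.

\begin{theorem}
\label{th:noscale}
For every fixed $\sigma<14/13$, every randomized clairvoyant algorithm with speed $\sigma$ has competitiveness $\Omega(n^{1/3})$, even if all weights and setup times are $1$.
\end{theorem}
\begin{proof}
The instance has $N$ consecutive phases of length $5N$.
Each phase uses $2N$ fresh types, grouped into $N$ pairs, and we measure offsets from its start.
\begin{itemize}
\item At offset $3i$, for $0\le i<N$, both types of pair $i$ receive $N$ \emph{urgent} jobs and one \emph{long} job of size $1$.
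\item At offset $3N$, one type of each pair is \emph{chosen} independently and uniformly at random and receives one \emph{late} job.
\end{itemize}
The urgent and late jobs of the whole instance have total size $1$.
We have $n=\Theta(N^3)$.

Offline, we handle pair $i$ at offset $3i$ with two setups, all urgent jobs and the long job of the type that will not be chosen.
The last $2N$ time units of the phase suffice to set up each chosen type again and finish it.
The urgent and late jobs delay this plan by at most $1$ in total.
Urgent jobs then have flow time $O(1)$ and the other $3N^2$ jobs have flow time $O(N)$, so $F^+=O(N^3)$ for every outcome.

Let $\varepsilon>0$ be a small constant, $N\ge1/\varepsilon$ and $H=5(1+\varepsilon)N^2$.
Call a type \emph{bad} if none of its urgent jobs is completed within time $\varepsilon N$ of its release, or if one of its jobs is unfinished at time $H$.
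A bad type contributes at least $\varepsilon N^2$ to $F$.
If the expected number of bad types is at least $\varepsilon N^2$, then $\mathbb E[F]\ge\varepsilon^2N^4$ and we are done.
Suppose that it is smaller.

Call a type \emph{regular} if it is not bad and its first jobs arrive at an offset of at most $(3-\varepsilon)N$.
In expectation, all but $O(\varepsilon N^2)$ of the $2N^2$ types are regular.
Each regular type is set up before offset $3N$, and, with at most one exception per phase, such a setup lies entirely between offsets $0$ and $3N$.
Let $X$ be the number of long jobs completed by offset $3N$ of their phase.
Counting the work done up to this offset in all phases, we obtain
\[
\mathbb E[X]\le(3\sigma-2)N^2+O(\varepsilon N^2).
\]
What the algorithm does before offset $3N$ is independent of the choices made in that phase.
So the expected number of types that are chosen or whose long job is unfinished at offset $3N$ is $2N^2-\mathbb E[X]/2$.
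Each regular one among them needs a second setup before $H$, again with at most one exception per phase.
First setups, long jobs and second setups therefore require
\[
5\sigma(1+\varepsilon)N^2\ge 6N^2-\frac{\mathbb E[X]}2-O(\varepsilon N^2)\ge\Bigl(7-\frac{3\sigma}2-O(\varepsilon)\Bigr)N^2 .
\]
This means $\sigma\ge14/13-O(\varepsilon)$, a contradiction for sufficiently small $\varepsilon$.
\end{proof}

\section{Sequence-Dependent Setups}
\label{sec:dep}
In this section the setup times are arbitrary, and we scale time so that $s=1$.
The upper bound (Section~\ref{sec:replay}) spends a constant amount of speed on each of several time scales.
The lower bound (Sections~\ref{sec:instance} and~\ref{sec:count}) shows that this is unavoidable: \OPT can serve jobs of many scales with a single setup, but an online algorithm cannot.

\subsection{Replaying Windows}
\label{sec:replay}
Here, step $t\in\mathbb N_0$ is the interval $[t,t+1)$.
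We view job $j$ as an interval of \emph{particles} with total volume $p_j$, over which the weight $w_j$ is spread uniformly.
Particles of one job are interchangeable, so the algorithm can always take them from left to right.
A particle $z$ of job $j$ has release step $\rho(z):=\lfloor r_j\rfloor$.
Let $\rho(z)+G(z)$ be the step in which \OPT processes it.
Since $G(z)$ exceeds the flow time of $j$ in \OPT by at most $1$,
\begin{equation}
\label{eq:G}
\int G\,dw\le F^+ .
\end{equation}

An \emph{action} consists of a sequence of types whose consecutive setup times sum to at most $1$, together with particles of these types of total volume at most $1$.
The particles that \OPT processes in one step form an action, and so does every subset of them.
To \emph{execute} an action, we go to its first type, follow the sequence, and give each job twice the volume that the action specifies, or less if it completes.
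This takes at most $4$ units of work.

Let $B\ge2$ and $L\ge1$ be integers with $B^L\ge k$, and put $T_i:=B^i$.
The clairvoyant algorithm \REP is given in Algorithm~\ref{alg:replay}.

\begin{algorithm}[ht]
\begin{enumerate}[(1)]
\item \textbf{Stage $i$}, for $0\le i\le L$. At each multiple $t$ of $T_i$, consider the unclaimed particles with $\rho(z)\in[t-2T_i,\,t-T_i)$. Claim a subset of maximum weight that can be covered by $2T_i$ actions.
\item \textbf{Pool.} The particles that stage $L$ leaves unclaimed enter the pool immediately. At each multiple of $T_L$, claim from the pool a volume of $T_L$ (or all of it), in order of decreasing density $w_j/p_j$.
\item Each stage, and the pool, executes what it has claimed before its next turn, using two actions per step.
\end{enumerate}
\caption{Description of \REP}
\label{alg:replay}
\end{algorithm}

A claim from the pool can be covered by $T_L+k\le2T_L$ actions that have one type each.
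Hence speed $8(L+2)$ suffices.
Stage $i$ considers particle $z$ at a time in $(\rho(z)+T_i,\rho(z)+2T_i]$, so each particle meets the stages in increasing order.
Let $u_i$ be the total weight of the particles not claimed by any of the stages $0,\dots,i$.

\begin{lemma}
\label{le:leftover}
The weight $u_i$ is at most the weight of the particles with $G(z)>T_i$.
\end{lemma}
\begin{proof}
Consider the turn of stage $i$ at time $t$.
\OPT processes the considered particles with $G(z)\le T_i$ in the $2T_i$ steps before $t$, so they form a feasible claim.
The weight left over is thus at most that of the considered particles with $G(z)>T_i$.
Now sum over $t$.
\end{proof}

\begin{theorem}
\label{th:replay}
\REP is $8(L+2)$-speed $O(B)$-competitive.
Hence, for each $\sigma\ge48$ there is a deterministic $\sigma$-speed $O(k^{16/\sigma})$-competitive algorithm, and speed $O(\log k)$ gives a constant competitiveness.
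\end{theorem}
\begin{proof}
Let $e(z)$ be the end of the step in which $z$ is executed.
A job is complete once half of its particles are executed, so $F\le2\int(e-\rho)\,dw$.

A particle claimed by stage $i$ has $e(z)-\rho(z)\le3T_i$.
The values $T_i$ below $G(z)$ sum to at most $2G(z)$.
By Lemma~\ref{le:leftover} and \eqref{eq:G}, the stages therefore contribute at most
\[
3\sum_jw_j+3B\sum_{i=0}^{L-1}T_iu_i\le(3+6B)F^+
\]
to the integral.

For the pool, write $T=T_L$.
We compare with the rule that claims $z$ at time $(\lfloor(\rho(z)+G(z))/T\rfloor+2)T$.
This is not before $z$ enters the pool, and it claims a volume of at most $T$ at a time.
Among all such rules, claiming by density minimizes, for every threshold and at every time, the volume in the pool whose density exceeds the threshold.
Integrating over thresholds and over time, it minimizes the weighted sum of the claim times.
Execution takes at most $T$ further steps, so the pool contributes at most $\int G\,dw+3Tu_L\le4F^+$.
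Altogether $F\le(12B+14)F^+$.

For $\sigma\ge48$, choose $L=\lfloor\sigma/8\rfloor-2\ge\sigma/16$ and $B=\max\{2,\lceil k^{1/L}\rceil\}$.
\end{proof}

The proof needs neither symmetry nor the triangle inequality.
In particular, it applies to the traveling repairman problem on any $k$-point metric, with $s$ being the diameter.
We make no claim on the running time, since the stages solve an NP-hard problem.

\subsection{Construction of the Hard Instance}
\label{sec:instance}
Let $L\ge2$ be an integer and $M$ a positive even integer.
The types will form a partial order, with $s(\tau,\tau')=0$ if $\tau\prec\tau'$ and $s(\tau,\tau')=1$ for all other $\tau\neq\tau'$.
The triangle inequality holds by transitivity.
Between two setups of length $1$, the machine visits a chain.

We describe one level informally first.
Jobs arrive in the cells of an $L\times L$ matrix, row by row, and only cells of the same column can be served together.
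One secret cell per row and column is marked.
\OPT serves the marked cell of a row at once, together with the work of the lower levels, and later sweeps the columns.
During the sweep of a column, the lower levels use types that are comparable with all its cells except the marked one.
An online algorithm thus has to guess the marked cells or pay for them separately.

\paragraph*{Types}
Put $T_\ell:=(2LM)^{\ell-1}$ and let $Q_1$ be empty.
For $\ell=1,\dots,L$, the order $P_\ell$ consists of the following disjoint \emph{parts}, where $b,c\in\{1,\dots,L\}$:
\begin{itemize}
\item a \emph{cell} $(b,c)$, which is an antichain of $T_\ell$ numbered types;
\item copies $X_b$ and $Y_{b,c}$ of $Q_\ell$.
\end{itemize}
The cell $(b,c)$ and the copy $Y_{b,c}$ both have \emph{row} $b$ and \emph{column} $c$.
Part $U$ lies below part $U'$ if they have the same column and $U$ has the smaller row, or if $U=X_b$ and $U'$ has a row of at least $b$.
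This relation is a strict partial order.
Types from different parts are ordered like their parts, and each part keeps its internal order.
Finally, $Q_{\ell+1}$ consists of $M$ mutually incomparable copies of $P_\ell$.

The set of all types is $Q_{L+1}$.
From $|Q_{\ell+1}|=M\bigl(L^2T_\ell+(L+L^2)|Q_\ell|\bigr)$ we obtain $|Q_{L+1}|\le(3ML^2)^L$ by induction.

\paragraph*{Jobs}
From now on, step $t$ is the interval $[2t,2t+2)$.
A \emph{tick} of level $\ell$ lasts $T_\ell$ steps and uses a copy of $Q_\ell$.
A \emph{game} of level $\ell$ consists of $2L$ ticks of level $\ell$ and uses a copy of $P_\ell$.
A tick of level $\ell+1$ consists of $M$ consecutive games of level $\ell$, one on each copy of $P_\ell$ in its copy of $Q_{\ell+1}$.
The instance is a single tick of level $L+1$ and has $H:=T_{L+1}$ steps.

Each game of level $\ell$ draws its own independent uniformly random permutation $\pi$ of $\{1,\dots,L\}$ and proceeds as follows.
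\begin{itemize}
\item Tick $b\le L$ uses $X_b$. At the start of its $i$-th step, the $i$-th type of each cell in row $b$ receives one job of weight $1/T_\ell$ and size $1/L^2$. We say that these jobs have level $\ell$. The cell $(b,\pi(b))$ and its jobs are \emph{marked}.
\item Tick $L+c$ uses $Y_{\pi^{-1}(c),c}$ and releases no jobs of level $\ell$.
\end{itemize}
Each type receives at most one job.
The permutation $\pi$ has no influence on the input before tick $L+1$ of its game.

\begin{lemma}
\label{le:opt}
For every outcome of the permutations, $F^+\le3L^3H$.
\end{lemma}
\begin{proof}
In the $i$-th step of tick $b\le L$ of a game, select the $i$-th type of the cell $(b,\pi(b))$.
In the $i$-th step of tick $L+c$, select the $i$-th types of all unmarked cells in column $c$.
In both cases the selected types form a chain and are comparable with the whole part that the tick uses.
So the types selected in one step on all levels form a chain.
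It carries at most $L^2$ jobs, which can be completed within the step after one setup.

In this schedule each job of level $\ell$ is completed during its game, with flow time at most $4LT_\ell$.
There are $LH/2$ jobs per level.
Thus $F^*\le2L^3H$, and the total weight is at most $L^2H/2$.
\end{proof}

\subsection{Counting Marked Jobs}
\label{sec:count}
Fix a randomized clairvoyant algorithm with speed $\sigma\ge1$.
A marked job of level $\ell$ is \emph{on time} if it is completed by the end of the tick of level $\ell+1$ in which it was released.
We cut each step into \emph{pieces} at the ends of the setups of length $1$.
There are at most $2\sigma+2\le4\sigma$ pieces per step, and the types visited in one piece form a chain.
We assign each completed job to the piece in which its processing ends.

\begin{lemma}
\label{le:piece}
For all $t$ and $m$, the expected number of marked jobs that are completed on time in the $m$-th piece of step $t$ is at most $2$.
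\end{lemma}
\begin{proof}
Let $Z$ be the chain of the piece, or the empty set if the piece does not exist.
Let $Q_\ell(t)$ and $P_\ell(t)$ be the copies used by the tick and the game of level $\ell$ that contain step $t$.
Then $Q_\ell(t)\subseteq P_\ell(t)\subseteq Q_{\ell+1}(t)$.

A job of level $\ell$ that is completed on time in step $t$ lies in a cell of one of the $M$ copies of $P_\ell$ in $Q_{\ell+1}(t)$.
The chain $Z$ meets at most one of these copies.
In that copy it meets cells of only one column, and it contains at most one type per cell.
As each column has one marked cell, the piece completes at most one marked job per level on time.

We say that level $\ell$ has a \emph{hit} if step $t$ lies in a tick $b\le L$ of the current game of level $\ell$ and $Z$ meets the marked cell in row $b$ of $P_\ell(t)$.
During such a tick, $Z$ is independent of the permutation of this game, and it meets at most one cell in row $b$.
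A hit therefore has probability at most $1/L$, and the expected number of hits over all levels is at most $1$.

It remains to show the following: if the piece completes marked jobs $j$ and $j'$ of levels $\ell<\ell'$ on time, then level $\ell'$ has a hit.
The type of $j$ lies in $Q_{\ell+1}(t)\subseteq Q_{\ell'}(t)$.
The type of $j'$ is comparable with it and hence lies in a marked cell of $P_{\ell'}(t)$.
If step $t$ were in a tick $L+c$ of this game, we would have $Q_{\ell'}(t)=Y_{\pi^{-1}(c),c}$, which is comparable with unmarked cells only.
So step $t$ is in a tick $b\le L$, and $Q_{\ell'}(t)=X_b$.
This part is comparable only with cells of rows at least $b$, while jobs have been released only in rows at most $b$.
Thus $j'$ lies in row $b$, and level $\ell'$ has a hit.
The number of jobs in question is consequently at most one more than the number of hits.
\end{proof}

\begin{theorem}
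\label{th:lower}
There is a constant $c_0>0$ such that the following holds for all sufficiently large $k$ and all $1\le\sigma\le c_0\log k/\log\log k$.
There are setup times on $k$ types for which every randomized clairvoyant algorithm with speed $\sigma$ has competitiveness $k^{\Omega(1/\sigma)}$.
This holds even with the triangle inequality and unit weights.
\end{theorem}
\begin{proof}
Let $L=\lceil64\sigma\rceil$.
For sufficiently small $c_0$ we have $k\ge(2L^4)^{2L}$.
Let $M$ be the largest even integer not exceeding $k^{1/(2L)}$.
Then $M\ge k^{1/(2L)}/2\ge L^4$, and the construction uses at most $(3ML^2)^L\le M^{2L}\le k$ types.
We add unused, incomparable types if necessary.

Each level has $H/2$ marked jobs.
Since $M$ is even, $H/4$ of those of level $\ell$ are released in the first half of their tick of level $\ell+1$.
Such a job, if it is not on time, has flow time at least $T_{\ell+1}$ and contributes at least $T_{\ell+1}/T_\ell=2LM$ to $F$.
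By Lemma~\ref{le:piece}, the expected number of marked jobs that are on time is at most $8\sigma H\le LH/8$.
Therefore
\[
\mathbb E[F]\ge\Bigl(\frac{LH}4-\frac{LH}8\Bigr)\cdot2LM=\frac{L^2HM}4 .
\]
By Lemma~\ref{le:opt}, some outcome of the permutations gives a ratio of at least
\[
\frac{M}{12L}\ge\sqrt M\ge k^{1/(8L)}=k^{\Omega(1/\sigma)} .
\]

To obtain unit weights, replace each job of level $\ell$ by $T_L/T_\ell$ jobs of weight $1$ with the same total size.
In the analysis of the algorithm, regard the original job as completed when the first of these is.
The bounds on $\mathbb E[F]$ and on $F^+$ are then both multiplied by $T_L$.
\end{proof}

In summary, constant speed is sufficient for sequence-independent setups, although speed $1+\varepsilon$ is not, and for sequence-dependent setups the competitiveness is $k^{\Theta(1/\sigma)}$.
Some gaps remain.
We do not know the exact speed threshold between $14/13$ and $6$ in the first case.
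In the second, the speed needed for a constant competitiveness is determined only up to a factor of $O(\log\log k)$.
Our lower bound also relies on asymmetric setup times, so it is open whether constant speed suffices for symmetric ones.

\end{document}
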